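\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\Gen}{{\mathcal G}}
\newcommand{\GenC}{\widetilde\C}
\newcommand{\GenR}{\widetilde\R}
\newcommand{\Schwartz}{\mathscr{S}}
\newcommand{\test}{\mathcal{D}}
\newcommand{\wrd}{\mathbf{i}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title{A pointwise characterization of Colombeau generalized functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which maps $\GenR^d\to\GenC$ are Colombeau generalized functions. Under the Proper Forcing Axiom, they are exactly the maps that agree with a polynomial on every finite set, and $\Gen(\GenR^d)$ is the largest class of maps in which Hadamard's lemma holds. The same is true for $\Gen(\Omega)$ and for generalized smooth functions on strongly internal sets. For maps that are Borel on representatives, we prove the characterization in ZFC. For arbitrary maps, we prove that it is independent of ZFC. The main tool is a lifting theorem for reduced products with nonseparable metric targets. We also characterize $\Gen^\infty$-regularity by the size of the interpolating polynomials, and answer a question of Vernaeve on microlocal regularity in the negative.
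\end{abstract}

\section{Introduction}
Colombeau's generalized functions \cite{Col,GKOS} are defined as classes of nets of smooth functions. Oberguggenberger and Kunzinger \cite{OK} showed that they are also functions in the ordinary sense: an element of $\Gen(\Omega)$ is determined by the map it induces on compactly supported generalized points. A pointwise theory has grown from this. Derivatives were expressed as limits in the sharp topology in \cite{AFJ}, and regularity was read off from point values in \cite{OPS}. Vernaeve \cite{V} introduced $\Gen(\GenR^d)$, which he described informally as the largest algebra of Colombeau type consisting of maps $\GenR^d\to\GenC$. He singled out $\Gen_\tau$, $\Gen_\Schwartz$ and $\Gen_\Schwartz^\infty$ inside it by pointwise conditions. The generalized smooth functions of \cite{GKV} are maps from the outset.

All these descriptions of generalized functions presuppose that the map comes from a net. Differentiability cannot replace this assumption, since the characteristic function of a sharp ball is locally constant. As far as we know, no intrinsic condition on the values of a map has been shown to produce the net. We give such a condition, and it involves only the ring operations:
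\begin{quote}
\emph{a map on generalized points is a generalized function iff, on every finite set, it agrees with a polynomial with coefficients in $\GenC$.}
\end{quote}
(In universal algebra such maps are called local polynomial functions \cite{KP}.) We prove this in ZFC for maps that are Borel on representatives. We prove it for all maps under a principle (L), which follows from the Proper Forcing Axiom (PFA) and is consistent relative to ZFC alone (Theorems \ref{thm_L} and \ref{thm_main}). Under the same hypotheses, $\Gen(\GenR^d)$ is the largest class of maps satisfying Hadamard's lemma, which makes the description in \cite{V} exact. Moreover, the generalized functions are exactly those smooth maps of \cite{AFJ} that respect idempotents. Some hypothesis is necessary: under the Continuum Hypothesis (CH), there is a map which agrees with a generalized function on every countable set and is not one (Example \ref{ex_CH}).

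In section \ref{sec_smooth}, we introduce the pointwise conditions. We show that they suffice once the map is induced by some net of functions, smooth or not.

Finding that net is a lifting problem for reduced products, which we treat in section \ref{sec_lifting}. Such problems go back to the automorphisms of $\mathcal P(\N)/\mathrm{fin}$ \cite{Rud,She,SS,Vel,Far}. The closest results are the lifting theorems, under forcing axioms, of De Bondt, Farah and Vignati for countable structures \cite{DFV} and of De Bondt and Vignati for separable metric spaces \cite{DV}. They are suited to generalized numbers indexed by a sequence. Colombeau's index set $(0,1)$ leads to nonseparable targets, for which the usual colourings are not open in a separable topology. Theorem \ref{thm_L} allows arbitrary metric targets; the new step is Lemma \ref{lemma_key}. The strategy of forcing an indestructible obstruction comes from the works just cited, and the construction of ccc posets under CH follows the pattern of \cite{ARS,Tod}.

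Section \ref{sec_main} contains the characterization and its independence. In section \ref{sec_reg}, we obtain a criterion for $\Gen^\infty$-regularity without derivatives (Theorem \ref{thm_reg}). We also show that the converse of \cite[Cor.~5.12]{V}, left open there, is false.

\section{Preliminaries}
We write $\N=\{1,2,\dots\}$, and $b_1,\dots,b_d$ for the standard basis of $\R^d$. A net $(a_\eps)_{\eps\in(0,1)}$ is \emph{moderate} if $a_\eps=O(\eps^{-N})$ for some $N$, and \emph{negligible} if $a_\eps=O(\eps^m)$ for all $m$, as $\eps\to0$. The quotients of moderate by negligible nets in $\R^d$ and $\C$ are $\GenR^d$ and $\GenC$. We put $\rho=[(\eps)_\eps]$. In the sharp topology, $a_n\to a$ iff for each $m$ we have $\abs{a_n-a}\le\rho^m$ for large $n$.

For $S\subseteq(0,1)$, the idempotent $e_S$ is the class of the characteristic function of $S$. We call $S$ \emph{cofinal} if $0\in\overline S$. If $\abs a\nleq\rho^m$, then $e_S\abs a\ge e_S\rho^m$ for some cofinal $S$. The latter inequality passes to subsets of $S$ and excludes $\abs a\le\rho^{m+1}$. We partition $(0,1)$ into the intervals $I_n=[\frac1{n+1},\frac1n)$, and define $n(\eps)$ by $\eps\in I_{n(\eps)}$.

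\begin{df}
Let $L_{j,\eps}\subset\R^d$ be nonempty compact sets ($j\in\N$). Suppose that there is an increasing sequence $(\kappa_j)$ in $\N$ such that, for each $j$ and for small $\eps$,
\[
L_{j,\eps}\subseteq\overline B(0,\eps^{-\kappa_j}),\qquad L_{j,\eps}+\overline B(0,\eps^{\kappa_j})\subseteq L_{j+1,\eps}.
\]
Let $D_j\subset\GenR^d$ consist of the points having a representative with $x_\eps\in L_{j,\eps}$ for all $\eps$. We call $D=\bigcup_jD_j$ a \emph{domain}. By $\Gen(D)$ we denote the algebra of maps $D\to\GenC$ of the form $[(x_\eps)_\eps]\mapsto[(u_\eps(x_\eps))_\eps]$, where $u_\eps\in C^\infty(\R^d)$ and $\sup_{L_{j,\eps}}\abs{\partial^\alpha u_\eps}$ is moderate for all $j$ and $\alpha$.
\end{df}

Every representative of a point of $D_j$ lies in $L_{j+1,\eps}$ for small $\eps$, so these maps are well defined. There are three main examples.
\begin{enumerate}
\item The balls $\overline B(0,\eps^{-j})$ give $D=\GenR^d$ and the algebra $\Gen(\GenR^d)$ \cite[Prop.~3.2]{V}.
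\item A compact exhaustion of a nonempty open set $\Omega$ gives $D=\widetilde\Omega_c$ and $\Gen(D)=\Gen(\Omega)$ \cite[Thm.~1.2.46]{GKOS}.
\item For open sets $\Omega_\eps$, the sets $\{x:\abs x\le\eps^{-j},\ d(x,\R^d\setminus\Omega_\eps)\ge\eps^j\}$, for large $j$, give a strongly internal set (supposed nonempty) and the generalized smooth functions on it \cite{GKV}.
\end{enumerate}
From now on $D$ is a fixed domain. The following patching device is familiar in the subject (cf.\ the proof of \cite[Prop.~5.3]{V}).

\begin{lemma}\label{lemma_patch}
Countably many cofinal sets $S_k$ can be shrunk to pairwise disjoint cofinal sets whose union meets each $I_n$ at most once. After this, for any $\tilde x_k\in D_j$, there is $\tilde x\in D_j$ with $e_{S_k}\tilde x=e_{S_k}\tilde x_k$ for all $k$.
\end{lemma}
\begin{proof}
Visit each $k$ infinitely often. At each visit, keep one point of $S_k$ from an interval $I_n$ later than all those used before. Then let $x_\eps=x_{k,\eps}\in L_{j,\eps}$ for $\eps\in S_k$, and choose $x_\eps\in L_{j,\eps}$ arbitrarily for the other $\eps$.
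\end{proof}

We refer to \cite{Kec} for Baire category and to \cite{Jech} for forcing. PFA states that for every proper poset and every $\aleph_1$ dense subsets of it, some filter meets them all.

\section{Pointwise notions of smoothness}\label{sec_smooth}
For $n\in\N$ and $1\le i\le d$, let
\[
Q^i_nF(\tilde x)=\rho^{-n}\big(F(\tilde x+\rho^nb_i)-F(\tilde x)\big).
\]
If $F$ is defined on $D$, then any composition of such operators with all $n>\kappa_j$ can be applied to $F$ on $D_j$.

\begin{df}
Let $F\colon D\to\GenC$ be any map.
\begin{enumerate}
\item $F$ is \emph{polynomial on finite sets} if for each finite $A\subseteq D$ there is $p\in\GenC[T_1,\dots,T_d]$ with $F=p$ on $A$.
\item $F$ \emph{respects idempotents} if $e_S\tilde x=e_S\tilde y$ implies $e_SF(\tilde x)=e_SF(\tilde y)$.
\item We put $\partial_iF(\tilde x)=\lim_nQ^i_nF(\tilde x)$ if this sharp limit exists. $F$ is \emph{infinitely differentiable} if $\partial^\wrd F=\partial_{i_1}\cdots\partial_{i_k}F$ exists on $D$ for each word $\wrd=(i_1,\dots,i_k)$.
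\item A set $\mathcal A$ of maps $D\to\GenC$ is a \emph{Hadamard class} if for all $F\in\mathcal A$ and $\tilde a\in D$ there are $F_1,\dots,F_d\in\mathcal A$ with
\[
F(\tilde x)=F(\tilde a)+\sum_i(\tilde x-\tilde a)_i\,F_i(\tilde x),\qquad\forall\tilde x\in D.
\]
\end{enumerate}
\end{df}
The smooth maps of \cite{AFJ} are infinitely differentiable in this weak sense. Part (2) below is the recursion behind Newton and Kergin interpolation.

\begin{prop}\label{prop_easy}\leavevmode
\begin{enumerate}
\item $\Gen(D)$ is a Hadamard class of infinitely differentiable maps.
\item Each member of a Hadamard class is polynomial on finite sets.
\item A map which is polynomial on finite sets respects idempotents.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By Taylor's formula, $Q^i_nu\to[(\partial_iu_\eps)_\eps]$ at each point. Let $\tilde a\in D_j$, with $a_\eps\in L_{j,\eps}$. Take $\chi\in\test(B(0,1))$ equal to $1$ near $0$, and put $\chi_\eps(x)=\chi(\eps^{-\kappa_j}(x-a_\eps))$. Then
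\[
u_{i,\eps}(x)=\chi_\eps(x)\int_0^1\partial_iu_\eps(a_\eps+t(x-a_\eps))\,dt+(1-\chi_\eps(x))\,\big(u_\eps(x)-u_\eps(a_\eps)\big)\frac{(x-a_\eps)_i}{\abs{x-a_\eps}^2}
\]
defines $u_i\in\Gen(D)$ with the required property.

(2) Use induction on the size of $A=A'\cup\{\tilde a\}$. If $F_i=p_i$ on $A'$, then $F=F(\tilde a)+\sum_i(T_i-\tilde a_i)p_i$ on $A$.

(3) For each polynomial $p$, we have $e_Sp(\tilde x)=e_Sp(e_S\tilde x)$.
\end{proof}

\begin{lemma}\label{lemma_uniform}
Let $G,R_n\colon D_j\to\GenC$ respect idempotents.
\begin{enumerate}
\item There is $N$ such that $\abs G\le\rho^{-N}$ on $D_j$.
\item If $R_n\to0$ at each point, then for each $m$ we have $\abs{R_n}\le\rho^m$ on $D_j$ for large $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Otherwise, for each $N$ there are $\tilde x_N\in D_j$ and a cofinal $S_N$ with $e_{S_N}\abs{G(\tilde x_N)}\ge e_{S_N}\rho^{-N}$. Lemma \ref{lemma_patch} gives one point $\tilde x$ satisfying all these inequalities. Then $G(\tilde x)$ has no moderate representative.

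(2) Otherwise, we find in the same way $m$ and one point $\tilde x$ such that, for infinitely many $n$, $e_{S_n}\abs{R_n(\tilde x)}\ge e_{S_n}\rho^m$ with $S_n$ cofinal. Then $R_n(\tilde x)\not\to0$.
\end{proof}

\begin{prop}\label{prop_quotients}
Suppose that $F$ is polynomial on finite sets, or that $F$ respects idempotents and is infinitely differentiable. Then for each $j$ and each word $\wrd=(i_1,\dots,i_k)$, $k\ge0$,
\begin{equation}\label{eq_B}
(\exists N)(\forall n)(\exists n_1,\dots,n_k\ge n)(\forall\tilde x\in D_j)\big(\,|Q^{i_1}_{n_1}\cdots Q^{i_k}_{n_k}F(\tilde x)|\le\rho^{-N}\big).
\end{equation}
\end{prop}
\begin{proof}
(i) Let $F$ be polynomial on finite sets. Write $\Delta_{\tilde h}$ for the iterated difference with steps $\tilde hb_{i_1},\dots,\tilde hb_{i_k}$. If (\ref{eq_B}) fails, then for each $N$ there are $m_N>\kappa_j$, $\tilde x_N\in D_j$ and a cofinal $S_N$ with
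\[
e_{S_N}\abs{\Delta_{\rho^{m_N}}F(\tilde x_N)}\ge e_{S_N}\rho^{km_N-N}.
\]
Take $\tilde x$ from Lemma \ref{lemma_patch}. Let $h_\eps=\eps^{m_N}$ on $S_N$, and $h_\eps=0$ elsewhere. Since $F$ respects idempotents,
\[
e_{S_N}\abs{\Delta_{\tilde h}F(\tilde x)}\ge e_{S_N}\rho^{km_N-N},\qquad\forall N.
\]
But $F$ agrees with a polynomial at the $2^k$ points occurring in $\Delta_{\tilde h}F(\tilde x)$. Hence $\abs{\Delta_{\tilde h}F(\tilde x)}\le\rho^{-N_0}\tilde h^k$ for some $N_0$. This is a contradiction for $N>N_0$.

(ii) In the second case, let $G_k=F$ and $G_{r-1}=\partial_{i_r}G_r$. Difference quotients and pointwise limits of maps respecting idempotents do so as well. Hence all $G_r$ respect idempotents. We have
\[
Q^{i_1}_{n_1}\cdots Q^{i_k}_{n_k}F=G_0+\sum_{r=1}^kQ^{i_1}_{n_1}\cdots Q^{i_{r-1}}_{n_{r-1}}\big(Q^{i_r}_{n_r}G_r-G_{r-1}\big).
\]
By Lemma \ref{lemma_uniform}, $G_0$ is bounded on $D_j$, and $Q^{i_r}_nG_r-G_{r-1}\to0$ uniformly on $D_{j+1}$. So we can choose $n_1,n_2,\dots$ in this order, as large as we like, such that each term of the sum is at most $1$ in absolute value on $D_j$.
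\end{proof}

\begin{df}
A \emph{lifting} of $F\colon D\to\GenC$ is a net of Borel functions $f_\eps\colon\R^d\to\C$, each taking finitely many values, such that $F(\tilde x)=[(f_\eps(x_\eps))_\eps]$ for every representative $(x_\eps)_\eps$ of every $\tilde x\in D$.
\end{df}

\begin{prop}\label{prop_smoothing}
If $F$ has a lifting and satisfies {\rm(\ref{eq_B})} for all $j$ and $\wrd$, then $F\in\Gen(D)$.
\end{prop}
\begin{proof}
Let $0\le\varphi\in\test(B(0,1))$ with $\int\varphi=1$. Put $u^l_\eps=f_\eps*\varphi_{\eps^l}$, where $\varphi_\sigma=\sigma^{-d}\varphi(\cdot/\sigma)$.

Fix $j$ and a word $\wrd$ of length $k$. Let $N$ be given by (\ref{eq_B}) for $j+1$ and $\wrd$, and $N_0$ by (\ref{eq_B}) for $j+2$ and the empty word. Let $l\ge\kappa_{j+1}$. Choose $n_1,\dots,n_k>N_0+(k+2)l$ as in (\ref{eq_B}). Let $Q$ be the corresponding iterated quotient on functions, with steps $\eps^{n_r}b_{i_r}$. Evaluating along nets of points at which the suprema are attained, we obtain for small $\eps$
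\[
\sup_{L_{j+2,\eps}}\abs{f_\eps}\le2\eps^{-N_0},\qquad\sup_{L_{j+1,\eps}}\abs{Qf_\eps}\le2\eps^{-N}.
\]
By the first bound, the derivatives of $u^l_\eps$ of order $k+1$ are $O(\eps^{-N_0-(k+1)l})$ on $L_{j+1,\eps}$. Now $Qu^l_\eps(x)$ is an average of $\partial^\wrd u^l_\eps$ over points within distance $k\eps^{\min n_r}$ of $x$. Hence $Qu^l_\eps-\partial^\wrd u^l_\eps\to0$ uniformly on $L_{j,\eps}$. By the second bound, $\abs{Qu^l_\eps}\le2\eps^{-N}$ on $L_{j,\eps}$. Thus
\begin{equation}\label{eq_mod}
\sup_{L_{j,\eps}}|\partial^\wrd u^l_\eps|\le\eps^{-N-1},\quad\text{for small }\eps,
\end{equation}
where $N$ depends on $j$ and $\wrd$ but not on $l$.

Choose $\eta_l\downarrow0$ such that (\ref{eq_mod}) holds for $\eps\le\eta_l$ whenever $j,\kappa_{j+1},k\le l$. Put $u_\eps=u^l_\eps$ for $\eta_{l+1}<\eps\le\eta_l$. This net defines some $u\in\Gen(D)$.

Finally, let $\tilde x\in D$. For $\eta_{l+1}<\eps\le\eta_l$ there is $y_\eps$ with $\abs{y_\eps-x_\eps}\le\eps^l$ and
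\[
\abs{u_\eps(x_\eps)-f_\eps(x_\eps)}\le\abs{f_\eps(y_\eps)-f_\eps(x_\eps)}.
\]
The right-hand side is negligible, because $(y_\eps)_\eps$ also represents $\tilde x$. So $u=F$.
\end{proof}

\section{A lifting theorem for coherent systems}\label{sec_lifting}
Let $X_n$ ($n\in\N$) be finite sets with at least two elements, and give $X=\prod_nX_n$ the product topology. For a finite sequence $s\in\prod_{n\le l}X_n$, we write $\abs s=l$, and $[s]$ for the set of its extensions in $X$.

\begin{df}
A \emph{coherent system} on $X$ is a sequence of pseudometrics $q_n$ on $X$ such that, for all $x,y\in X$, $q_n(x,y)\to0$ as $n\to\infty$ through $\{n:x_n=y_n\}$.

A \emph{selector} is a family of points $p_{n,a}\in X$ ($n\in\N$, $a\in X_n$). It is \emph{$\delta$-good at $x$} if $q_n(x,p_{n,x_n})\le\delta$ for all but finitely many $n$. It is \emph{$\delta$-good} if this holds at every $x\in X$.

The principle {\rm(L)} states that every coherent system has a $\delta$-good selector for every $\delta>0$.
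\end{df}
No separability or measurability of the $q_n$ is assumed.

\begin{lemma}\label{lemma_nonmeager}
A selector which is $\delta$-good at each point of a nonmeager set is $2\delta$-good.
\end{lemma}
\begin{proof}
Suppose that $A=\{n:q_n(x,p_{n,x_n})>2\delta\}$ is infinite. The points $z$ with $z_n=x_n$ for infinitely many $n\in A$ form a comeager set, so the selector is $\delta$-good at one of them. For large $n\in A$ with $z_n=x_n$, we get $q_n(x,p_{n,x_n})\le q_n(x,z)+q_n(z,p_{n,z_n})\le2\delta$, a contradiction.
\end{proof}

\begin{df}
Fix a rational $\delta>0$. Points $x,y$ \emph{clash at $n$} if $x_n=y_n$, $q_n(x,y)>\delta$, and $x_i\ne y_i$ for some $i<n$. An \emph{obstruction} is a point $x^*\in X$ together with an uncountable set $H\subseteq X$ such that any two distinct $x,y\in H$ clash at some $n$ with $x_n=x^*_n$.
\end{df}

\begin{lemma}\label{lemma_obstruction}
A coherent system has no obstruction.
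\end{lemma}
\begin{proof}
For each $x\in H$ there is $k$ such that $q_n(x,x^*)\le\delta/2$ whenever $n\ge k$ and $x_n=x^*_n$. Two distinct points $x,y\in H$ have the same $k$ and the same first $k$ coordinates. If they clash at $n$, then $n>k$. If also $x_n=x_n^*$, then $q_n(x,y)\le\delta$, which is impossible.
\end{proof}

Below, a \emph{model} is a countable elementary submodel of $H_\theta$, for a large regular $\theta$, which contains $(X_n)_n$ and $(q_n)_n$. A point of $X$ is \emph{generic over} a model $M$ if it lies in no meager subset of $X$ belonging to $M$. Such points form a comeager set.

\begin{lemma}\label{lemma_key}
Suppose that a coherent system has no $4\delta$-good selector. Let $M$ be a model, $Z\in M$ a nonmeager subset of $X^l$, and $x$ generic over $M$. Let $1\le i\le l$ and $k\in\N$. Then there are $n>k$ and a nonmeager $Z'\subseteq Z$ with $Z'\in M$ such that $z^i$ clashes with $x$ at $n$ for every $(z^1,\dots,z^l)\in Z'\cap M$.
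\end{lemma}
\begin{proof}
The tuples with $z^i=x$ form a meager set. So there is $s$ with $x\notin[s]$ such that $\{\bar z\in Z:z^i\in[s]\}$ is nonmeager. This set belongs to $M$. We replace $Z$ by it and assume $k\ge\abs s$. The last requirement in the definition of a clash then holds for every $n>k$.

For $a\in X_n$ and $y\in X$, let
\[
Z(n,a,y)=\{\bar z\in Z:z^i_n=a,\ q_n(z^i,y)>2\delta\}.
\]
Call the pair $(n,a)$ \emph{spread} if $Z(n,a,y)$ is nonmeager for every $y\in X$.

We claim that infinitely many pairs are spread. Otherwise, choose $p_{n,a}$ such that $Z(n,a,p_{n,a})$ is meager for all but finitely many pairs. This selector is $2\delta$-good at $z^i$ for all $\bar z\in Z$ outside a meager set. The projection of a nonmeager subset of $X^l$ is nonmeager. So the selector is $4\delta$-good by Lemma \ref{lemma_nonmeager}, contrary to the hypothesis.

As each $X_n$ is finite, the spread pairs involve arbitrarily large $n$. Hence the set of $x'\in X$ such that $(n,x'_n)$ is spread for some $n>k$ is open and dense. It belongs to $M$, so it contains $x$. Fix such an $n$ for $x$. For each $y\in X\cap M$, the set $Z(n,x_n,y)$ is nonmeager and belongs to $M$.

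If some $y\in X\cap M$ has $q_n(x,y)\le\delta$, let $Z'=Z(n,x_n,y)$. The triangle inequality gives $q_n(z^i,x)>\delta$ on $Z'$. If there is no such $y$, let $Z'=Z(n,x_n,y)$ for an arbitrary $y\in X\cap M$. For $\bar z\in Z'\cap M$ we have $z^i\in M$, so again $q_n(z^i,x)>\delta$.
\end{proof}

\begin{prop}\label{prop_ccc}
Assume CH, and suppose that a coherent system has no $4\delta$-good selector. Then a ccc poset of size $\aleph_1$ adds an obstruction $(x^*,H)$ in which $H$ consists of points of the ground model.
\end{prop}
\begin{proof}
By CH, there is an increasing sequence of models $(M_\alpha)_{\alpha<\omega_1}$ whose union contains every meager $F_\sigma$ subset of every $X^l$. We construct it together with points $y^\alpha\in M_{\alpha+1}$ generic over $M_\alpha$.

Let $E\in M_\alpha$ be meager in $X^l$, and let $\alpha\le\alpha_1<\dots<\alpha_l$. The Kuratowski--Ulam theorem and induction on $l$ show that $(y^{\alpha_1},\dots,y^{\alpha_l})\notin E$. Therefore
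\begin{quote}
$(*)$ every uncountable family of pairwise disjoint tuples $(y^{\alpha_1},\dots,y^{\alpha_l})$, $\alpha_1<\dots<\alpha_l$, is nonmeager in $X^l$.
\end{quote}

Let $\bP$ consist of the pairs $(s,K)$, where $s$ is a finite sequence, $K$ is a finite set of points $y^\alpha$, and any two distinct $x,y\in K$ clash at some $n\le\abs s$ with $x_n=s_n$. A stronger condition extends $s$ and enlarges $K$.

Consider uncountably many conditions. After thinning, they have the same $s$, and their sets $K$ form a $\Delta$-system with root $R$ and remainders of the same size $l\ge1$. Order each remainder by its indices. By $(*)$, the set $Z\subseteq X^l$ of remainders is nonmeager. Take a model $M\ni Z$, and a tuple $(x^1,\dots,x^l)\in Z$ all of whose entries are generic over $M$.

Apply Lemma \ref{lemma_key} successively for each pair $(i,i')$, with $x=x^{i'}$. Each time, use the set obtained last and a $k$ exceeding $\abs s$ and all earlier $n$. This gives distinct integers $n_{ii'}>\abs s$ and a nonempty $Z'\subseteq Z$ in $M$. Pick $\bar z\in Z'\cap M$. Then $z^i$ clashes with $x^{i'}$ at $n_{ii'}$, for all $i,i'$. Extend $s$ to a sequence $s'$ which agrees with $x^{i'}$ at each $n_{ii'}$. Now
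\[
\big(s',\,R\cup\{z^1,\dots,z^l\}\cup\{x^1,\dots,x^l\}\big)
\]
is a common extension of two of the given conditions. So $\bP$ is ccc.

By the ccc, some condition forces that uncountably many of the conditions $(\emptyset,\{y^\alpha\})$ belong to the generic filter. Below it, the union $x^*$ of the sequences $s$ and the union $H$ of the sets $K$ form an obstruction.
\end{proof}

\begin{thm}\label{thm_L}\leavevmode
\begin{enumerate}
\item PFA implies {\rm(L)}.
\item If ZFC is consistent, then so is ZFC together with {\rm(L)}.
\end{enumerate}
\end{thm}
\begin{proof}
We may take the $X_n$ to be sets of integers. Then a selector is coded by a real, and a system together with $\delta$ by a set of reals.

(1) Suppose that a coherent system has no $4\delta$-good selector. Collapse $2^{\aleph_0}$ to $\aleph_1$ with countable conditions. No reals are added, so in the extension the system is still coherent and has no $4\delta$-good selector, and CH holds. Then force with the poset of Proposition \ref{prop_ccc}. The two-step iteration is proper. It adds an obstruction $(x^*,\{z^\alpha:\alpha<\omega_1\})$ with all $z^\alpha$ in the ground model.

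Consider the $\aleph_1$ dense sets which decide, respectively, each $x^*_n$, each $z^\alpha$, and for each $\alpha<\beta$ a coordinate at which $z^\alpha$ and $z^\beta$ clash and agree with $x^*$. A filter meeting them all yields an obstruction in the ground model. This contradicts Lemma \ref{lemma_obstruction}.

(2) Let $E=\{\alpha<\omega_2:\operatorname{cf}\alpha=\omega_1\}$. Start from a model $V$ of GCH and $\diamondsuit(E)$, such as the constructible universe. Write $H_{\omega_2}$ as a continuous increasing union of sets $W_\alpha$ ($\alpha<\omega_2$) of size $\aleph_1$. Fix $A_\alpha\subseteq W_\alpha$ such that $\{\alpha\in E:A\cap W_\alpha=A_\alpha\}$ is stationary for each $A\subseteq H_{\omega_2}$.

We define a finite support iteration $(\bP_\alpha)_{\alpha\le\omega_2}$ of ccc posets of size at most $\aleph_1$, with conditions in $H_{\omega_2}$. Thus CH holds in each intermediate extension $V[G_\alpha]$, $\alpha<\omega_2$. If $A_\alpha$ is a $\bP_\alpha$-name whose value codes a number $\delta$ and a coherent system without a $4\delta$-good selector, the next iterand is the poset of Proposition \ref{prop_ccc}. Otherwise it is Cohen forcing.

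Suppose that in the final extension $V[G]$ some coherent system has no $4\delta$-good selector. Its code has a name $A\subseteq H_{\omega_2}$ consisting of pairs of a nice name for a real and a condition. By the ccc, every real of $V[G]$ appears at a stage before $\omega_2$. Likewise, for $\alpha\in E$, every real of $V[G_\alpha]$ appears at a stage before $\alpha$. Each intermediate extension has only $\aleph_1$ reals. Closing off therefore gives a club, which by the ccc we may take in $V$, such that for each $\alpha\in E$ in it:
\begin{itemize}
\item the restriction of the system to $X\cap V[G_\alpha]$ belongs to $V[G_\alpha]$, and $A\cap W_\alpha$ is a $\bP_\alpha$-name for its code;
\item every selector in $V[G_\alpha]$ fails to be $4\delta$-good at some point of $V[G_\alpha]$.
\end{itemize}
For one such $\alpha$ we have $A\cap W_\alpha=A_\alpha$. The next iterand then adds an obstruction for the restricted system. As $\omega_1$ is preserved, this is an obstruction for the whole system in $V[G]$. This contradicts Lemma \ref{lemma_obstruction}.
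\end{proof}

In the opposite direction, a recursion of the kind introduced in \cite{Rud} shows that (L) fails under CH.

\begin{prop}\label{prop_CH}
Assume CH, and let $X_n=\{0,\dots,n\}$. There are maps $g_n\colon X\to\{0,1\}$ with the following properties, where we say that maps $f_n\colon X_n\to\{0,1\}$ \emph{represent $g$ at $x$} if $g_n(x)=f_n(x_n)$ for large $n$.
\begin{enumerate}
\item For all $x,y$, we have $g_n(x)=g_n(y)$ for all large $n$ with $x_n=y_n$.
\item For each countable subset of $X$, some $(f_n)_n$ represents $g$ at all its points.
\item No $(f_n)_n$ represents $g$ at all points of $X$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that $g$ is defined on a countable set $\{x^1,x^2,\dots\}$ and satisfies (1) there. Let $f_n(a)=g_n(x^k)$ for the least $k$ with $x^k_n=a$, and $f_n(a)=0$ if there is no such $k$. Then $(f_n)_n$ represents $g$ at each $x^k$. So (1) implies (2). Moreover, $g$ can be extended to any further point $x$ by $g_n(x)=f_n(x_n)$, preserving (1).

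There is also a point $y$ with $y_n\notin\{x^1_n,\dots,x^n_n\}$ for all $n$. It agrees with each $x^k$ only finitely often, so any choice of the values $g_n(y)$ preserves (1).

By CH, list the points of $X$ and the sequences $(f_n)_n$ in type $\omega_1$. At step $\alpha$, extend $g$ to the $\alpha$-th point. Then extend it to a new point $y$ at which the $\alpha$-th sequence does not represent it.
\end{proof}

\section{The generalized functions among all maps}\label{sec_main}
\begin{df}
A map $F\colon D\to\GenC$ is \emph{Borel} if there are complex functions $\Phi_\eps$ on the set of all representatives of points of $D$, Borel for the topology induced by the product $(\R^d)^{(0,1)}$, such that $F([y])=[(\Phi_\eps(y))_\eps]$ for each such representative $y$.
\end{df}
Here $\Phi_\eps(y)$ may depend on the whole net $y$. Each $u\in\Gen(D)$ is Borel, with $\Phi_\eps(y)=u_\eps(y_\eps)$.

\begin{thm}\label{thm_lifting}
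Let $F\colon D\to\GenC$ respect idempotents. If $F$ is Borel, or if {\rm(L)} holds, then $F$ has a lifting.
\end{thm}
\begin{proof}
Fix $j$. Let $X_n$ be a finite $n^{-n}$-dense subset of $\overline B(0,(n+1)^{\kappa_j})$ with at least two points. Let $\pi_n\colon\R^d\to X_n$ be a Borel nearest point map, and $r_\eps\colon\R^d\to L_{j,\eps}$ any nearest point map. For $x\in X=\prod_nX_n$, the net $\iota(x)=(r_\eps(x_{n(\eps)}))_\eps$ represents a point of $D_j$.

Choose a representative $(\phi_\eps(x))_\eps$ of $F([\iota(x)])$. In the Borel case we take $\phi_\eps=\Phi_\eps\circ\iota$, which is Borel on $X$ since $\iota$ is continuous. As $F$ respects idempotents, for all $x,x'\in X$,
\begin{equation}\label{eq_C}
\phi_\eps(x)-\phi_\eps(x')\text{ is negligible on }\{\eps:x_{n(\eps)}=x'_{n(\eps)}\}.
\end{equation}
We first find functions $h_\eps\colon X_{n(\eps)}\to\C$ such that
\begin{equation}\label{eq_h}
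(\forall x\in X)\big(\,|\phi_\eps(x)-h_\eps(x_{n(\eps)})|\le\eps^j,\text{ for small }\eps\big).
\end{equation}

(i) Assume (L). By (\ref{eq_C}),
\[
q_n(x,x')=\min\Big\{1,\ \sup_{\eps\in I_n}\eps^{-j}\abs{\phi_\eps(x)-\phi_\eps(x')}\Big\}
\]
is a coherent system. If $(p_{n,a})$ is a $\frac12$-good selector, then $h_\eps(a)=\phi_\eps(p_{n(\eps),a})$ satisfies (\ref{eq_h}).

(ii) Assume that $F$ is Borel. Let $s$ be a finite sequence, $n(\eps)>\abs s$ and $a\in X_{n(\eps)}$. As $\C$ is separable, we can choose $h^s_\eps(a)\in\C$ such that
\[
E(s,\eps,a)=\{x\in[s]:x_{n(\eps)}=a,\ \abs{\phi_\eps(x)-h^s_\eps(a)}\le\eps^{j+1}\}
\]
is nonmeager. Suppose that none of the countably many nets $h^s$ satisfies (\ref{eq_h}). Then for each $s$ the inequality fails at some point $x^s$, for all $\eps$ in a cofinal set $S_s$. Shrink these sets as in Lemma \ref{lemma_patch}, and let $S$ be their union. Choose $z\in X$ with $z_{n(\eps)}=x^s_{n(\eps)}$ for all $s$ and all $\eps\in S_s$. By (\ref{eq_C}), for each $s$,
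\begin{equation}\label{eq_bad}
|\phi_\eps(z)-h^s_\eps(z_{n(\eps)})|>\eps^j/2,\quad\text{for small }\eps\in S_s.
\end{equation}

Let $E_k$ be the set of $x\in X$ such that $\abs{\phi_\eps(x)-\phi_\eps(z)}\le\eps^{j+1}$ whenever $\eps\in S$, $\eps<1/k$ and $x_{n(\eps)}=z_{n(\eps)}$. These sets are Borel because $S$ is countable, and they cover $X$ by (\ref{eq_C}). So some $E_k$ is comeager in some $[s]$. For small $\eps\in S_s$, it meets $E(s,\eps,z_{n(\eps)})$. Hence $|\phi_\eps(z)-h^s_\eps(z_{n(\eps)})|\le2\eps^{j+1}$, contradicting (\ref{eq_bad}). Thus (\ref{eq_h}) holds in this case too.

(iii) Put $f^j_\eps=h_\eps\circ\pi_{n(\eps)}$. Let $y_\eps\in L_{j,\eps}$ for small $\eps$, and let $(c_\eps)_\eps$ represent $F([y])$. We claim that
\begin{equation}\label{eq_approx}
|c_\eps-f^j_\eps(y_\eps)|\le2\eps^j,\quad\text{for small }\eps.
\end{equation}
Otherwise this fails on a cofinal set $S$ meeting each $I_n$ at most once. Choose $x\in X$ with $x_{n(\eps)}=\pi_{n(\eps)}(y_\eps)$ for $\eps\in S$. Then $\abs{\iota(x)_\eps-y_\eps}\le2n(\eps)^{-n(\eps)}$ for small $\eps\in S$, so $e_S[\iota(x)]=e_S[y]$. Thus $\phi_\eps(x)-c_\eps$ is negligible on $S$, and (\ref{eq_h}) gives a contradiction.

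(iv) Now let $j$ vary. For $m\le j$, apply (\ref{eq_approx}) for $m$ and for $j$ along a net of points at which $\sup_{L_{m,\eps}}|f^j_\eps-f^m_\eps|$ is attained. This gives $\eta_j\downarrow0$ such that the supremum is at most $4\eps^m$ for all $m\le j$ and $\eps\le\eta_j$. Let $f_\eps=f^j_\eps$ for $\eta_{j+1}<\eps\le\eta_j$. If $y$ represents a point of $D$, then for each large $m$ we have $y_\eps\in L_{m,\eps}$, and hence $\abs{c_\eps-f_\eps(y_\eps)}\le6\eps^m$, for small $\eps$. So $(f_\eps)_\eps$ is a lifting.
\end{proof}

\begin{thm}\label{thm_main}
Let $F\colon D\to\GenC$ be a map. Suppose that $F$ is Borel, or that {\rm(L)} holds (for instance, that PFA holds). Then the following are equivalent:
\begin{enumerate}
\item $F\in\Gen(D)$
\item $F$ belongs to a Hadamard class
\item $F$ is polynomial on finite sets
\item $F$ respects idempotents and is infinitely differentiable.
\end{enumerate}
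\end{thm}
\begin{proof}
$(1)\Rightarrow(2)\Rightarrow(3)$ and $(1)\Rightarrow(4)$: by Proposition \ref{prop_easy}.

$(3)\Rightarrow(1)$ and $(4)\Rightarrow(1)$: in both cases $F$ respects idempotents, so it has a lifting by Theorem \ref{thm_lifting}. It satisfies (\ref{eq_B}) by Proposition \ref{prop_quotients}. Hence $F\in\Gen(D)$ by Proposition \ref{prop_smoothing}.
\end{proof}

In ZFC, therefore, $\Gen(D)$ is exactly the set of Borel maps that are polynomial on finite sets. Combined with Theorem \ref{thm_main}, the descriptions of $\Gen_\tau(\R^d)$, $\Gen_\Schwartz(\R^d)$ and $\Gen_{ss}(\GenR^d)$ in \cite[Thms.~3.8, 3.10, 3.12]{V} become characterizations among arbitrary maps, under (L).

We now show that the hypothesis of Theorem \ref{thm_main} cannot be dropped.

\begin{ex}\label{ex_CH}
Assume CH. There is a differential algebra $\mathcal A\supsetneqq\Gen(D)$ of infinitely differentiable maps $D\to\GenC$ which is a Hadamard class. On each countable subset of $D$, each member of $\mathcal A$ agrees with an element of $\Gen(D)$.
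\end{ex}
\begin{proof}
Take $g$ from Proposition \ref{prop_CH}, and let $\kappa=\kappa_1+1$. For $\eps=2^{-n}$, choose $c_n\in L_{1,\eps}$. Let $B_{n,a}$ ($0\le a\le n$) be the closed ball of radius $\eps^\kappa$ about $c_{n,a}=c_n+5a\eps^\kappa b_1$. These balls have mutual distances at least $3\eps^\kappa$, and lie in $L_{2,\eps}$ for large $n$. Let $\mathcal J\subseteq\Gen(D)$ be the differential ideal given by the nets such that $w_{2^{-n}}$ is supported in $\bigcup_aB_{n,a}$, and $w_\eps=0$ for all other $\eps$.

For a net $y$, let $\nu(y)_n$ be the index of a ball $B_{n,a}$ nearest to $y_{2^{-n}}$. Let $\gamma(y)$ be the idempotent with value $g_n(\nu(y))$ at $\eps=2^{-n}$, and $0$ elsewhere. Suppose that $\abs{y_\eps-y'_\eps}\le\eps^\kappa$ for small $\eps$. For large $n$, if $y_{2^{-n}}$ lies in one of the balls, then $\nu(y)_n=\nu(y')_n$. By Proposition \ref{prop_CH}(1),
\[
\gamma(y)w([y])=\gamma(y')w([y]),\qquad\forall w\in\mathcal J.
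\]
Hence $(\Gamma w)([y])=\gamma(y)w([y])$ is a well-defined map, and $\partial_i\Gamma w=\Gamma\partial_iw$. Since also $\Gamma w\cdot\Gamma w'=\Gamma(ww')$, the set $\mathcal A=\{u+\Gamma w:u\in\Gen(D),\,w\in\mathcal J\}$ is a differential algebra.

Let $\tilde z=[z]\in D$ and $w\in\mathcal J$. Write $w=w'+w''$, where $w'_{2^{-n}}$ is the part of $w_{2^{-n}}$ supported in the ball with index $\nu(z)_n$. By Proposition \ref{prop_CH}(1), $\Gamma w'=\gamma(z)w'\in\Gen(D)$. Further, $w''_\eps$ vanishes within distance $\eps^\kappa$ of $z_\eps$. So the nets $w''_\eps(x)(x-z_\eps)_i/\abs{x-z_\eps}^2$ define elements $w_i\in\mathcal J$, and $\Gamma w''(\tilde x)=\sum_i(\tilde x-\tilde z)_i\,\Gamma w_i(\tilde x)$. With Proposition \ref{prop_easy}(1), this shows that $\mathcal A$ is a Hadamard class.

Given countably many points $[y^k]$, take $(f_n)_n$ representing $g$ at all $\nu(y^k)$. At these points, $\Gamma w$ agrees with the element of $\Gen(D)$ obtained by multiplying $w_{2^{-n}}$ by $f_n(a)$ on $B_{n,a}$.

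Finally, choose $w\in\mathcal J$ with $w_{2^{-n}}(c_{n,a})=1$ for all $n,a$, using rescaled copies of one bump function. Suppose that $\Gamma w=u\in\Gen(D)$. Then $u_{2^{-n}}(c_{n,x_n})-g_n(x)\to0$ for each $x\in X$. Let $f_n(a)$ be an element of $\{0,1\}$ nearest to $u_{2^{-n}}(c_{n,a})$. Then $(f_n)_n$ represents $g$ at every point, contrary to Proposition \ref{prop_CH}(3).
\end{proof}

So no condition that tests countably many values at a time can be proved in ZFC to characterize $\Gen(D)$.

\begin{cor}
Each of the following statements holds under PFA, fails under CH, and is independent of ZFC (provided ZFC is consistent). Here $D$ may be $\GenR^d$, or $\widetilde\Omega_c$ with $\Gen(D)=\Gen(\Omega)$.
\begin{enumerate}
\item $\Gen(D)$ is the largest Hadamard class of maps $D\to\GenC$.
\item $\Gen(D)$ consists of all infinitely differentiable maps which respect idempotents.
\item Interpolation defines an isomorphism
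\[
\Gen(D)\cong\varprojlim_{A\subseteq D\text{ finite}}\GenC[T_1,\dots,T_d]\big/\{p:p=0\text{ on }A\}.
\]
\end{enumerate}
\end{cor}
\begin{proof}
The inverse limit is the algebra of maps that are polynomial on finite sets. So the three statements hold under (L) by Theorem \ref{thm_main}. They fail under CH by Example \ref{ex_CH} and Proposition \ref{prop_easy}. Now apply Theorem \ref{thm_L} and the relative consistency of CH.
\end{proof}

\section{Regularity and interpolation}\label{sec_reg}
Let $u\in\Gen(\Omega)$ and $\tilde x_0\in\widetilde\Omega_c$. Following \cite{OPS,V}, we write $u\in\widetilde\Gen^\infty_{\tilde x_0}$ if one power of $\rho$ bounds all derivatives of $u$ on some sharp neighbourhood of $\tilde x_0$. We use two known results:
\begin{itemize}
\item $u\in\Gen^\infty(\Omega)$ iff at each point of $\widetilde\Omega_c$ one power of $\rho$ bounds all derivatives of $u$ (\cite{OPS}; \cite[Cor.~5.5]{V});
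\item $u\in\widetilde\Gen^\infty_{\tilde x_0}$ iff $u$ agrees with an element of $\Gen^\infty_c(\R^d)$ on a sharp neighbourhood of $\tilde x_0$ \cite[Prop.~5.11]{V}.
\end{itemize}

\begin{df}
A map is \emph{uniformly polynomial} on $A$ if there is $N$ such that, on each finite subset of $A$, it agrees with a polynomial whose coefficients all have absolute value at most $\rho^{-N}$.
\end{df}

\begin{thm}\label{thm_reg}
Let $u\in\Gen(\Omega)$ and $\tilde x_0\in\widetilde\Omega_c$.
\begin{enumerate}
\item $u\in\Gen^\infty(\Omega)$ iff $u$ is uniformly polynomial on $\widetilde K$ for each compact $K\subset\Omega$.
\item $u\in\widetilde\Gen^\infty_{\tilde x_0}$ iff $u$ is uniformly polynomial on a sharp neighbourhood of $\tilde x_0$.
\end{enumerate}
If {\rm(L)} holds, then {\rm(1)} is true for every map $u\colon\widetilde\Omega_c\to\GenC$.
\end{thm}
\begin{proof}
$\Rightarrow$: on the set in question, $u$ agrees with some $v\in\Gen_c^\infty(\R^d)$. There is $N$ such that every derivative of $v_\eps$ is $O(\eps^{-N})$ on $\R^d$. The Hadamard quotients $\int_0^1\partial_iv_\eps(a_\eps+t(x-a_\eps))\,dt$ have the same property. As the nodes are bounded, the recursion in Proposition \ref{prop_easy}(2) yields interpolating polynomials with coefficients $O(\eps^{-N})$. These are at most $\rho^{-N-1}$.

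$\Leftarrow$: let $u$ be uniformly polynomial, with exponent $N$, on a sharp neighbourhood of $\tilde x\in\widetilde\Omega_c$. For large $n$, interpolate $u$ at the points occurring in $Q^{i_1}_n\cdots Q^{i_k}_nu(\tilde x)$. This quotient is then bounded by $C\rho^{-N}$ for some $C\in\R$, hence by $\rho^{-N-1}$. It tends to $\partial^\wrd u(\tilde x)$ as $n\to\infty$. So $|\partial^\wrd u(\tilde x)|\le\rho^{-N-2}$ for every word $\wrd$. Both assertions follow.

The last statement follows from Theorem \ref{thm_main}.
\end{proof}

A microlocal condition on the same scale was proposed in \cite[(2)]{V}. (For a later theory with a different definition, see \cite{V16}.) It holds at $(\tilde x,\tilde\xi)$ if $u$ agrees, on a sharp neighbourhood of $\tilde x$, with some $v\in\Gen_c(\R^d)$ such that $\widehat v$ vanishes at all fast scale points of a sharp conical neighbourhood of $\tilde\xi$. Here $\tilde\eta$ is of fast scale if $\abs{\tilde\eta}\ge\rho^{-a}$ for some real $a>0$. By \cite[Cor.~5.12]{V}, each $u\in\widetilde\Gen^\infty_{\tilde x}$ satisfies the condition in all directions. The converse, which was left open, fails in every dimension.

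\begin{ex}
The function $u=[(e^{ix_1/\eps})_\eps]\in\Gen(\R^d)$ satisfies the microlocal condition at $(0,\tilde\xi)$ for each $\tilde\xi\in(\R^d\setminus\{0\})^\sim_c$. Yet $u\notin\widetilde\Gen^\infty_0$.
\end{ex}
\begin{proof}
The second claim follows from $|\partial_1^ku(0)|=\rho^{-k}$. For the first, let $\chi\in\test(\R^d)$ equal $1$ near $0$, and let $k_\eps=\lfloor\log_2(1/\eps)\rfloor$. Put
\[
v_\eps(x)=\begin{cases}\chi(x)\,e^{ix_1/\eps},&\xi_{1,\eps}\le0,\\[2pt]
\chi(x)\sum_{k=0}^{k_\eps}(1-e^{-ix_1/\eps})^k,&\xi_{1,\eps}>0.\end{cases}
\]
In both cases $v_\eps=\chi\sum_jc_je^{i\lambda_jx_1}$, with $\sum_j\abs{c_j}\le2/\eps$, $\abs{\lambda_j}\le(k_\eps+1)/\eps$ and $\lambda_j\xi_{1,\eps}\le0$. So $v\in\Gen_c(\R^d)$. For $\abs x\le\eps^2$ and small $\eps$, summing the geometric series gives $|v_\eps(x)-e^{ix_1/\eps}|\le\eps^{k_\eps+1}$. Hence $v=u$ on a sharp neighbourhood of $0$.

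If $\eta$ makes an angle at most $\pi/4$ with $\xi_\eps$, then $\abs{\eta-\lambda_jb_1}\ge\abs\eta/\sqrt2$ for all $j$. Therefore $\abs{\widehat v_\eps(\eta)}\le C_m\eps^{-1}\abs\eta^{-m}$ for every $m$. This is negligible at each fast scale point of that cone.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ARS} U.~Abraham, M.~Rubin, S.~Shelah, On the consistency of some partition theorems for continuous colorings, and the structure of $\aleph_1$-dense real order types, Ann.\ Pure Appl.\ Logic 29 (1985), 123--206.
\bibitem{AFJ} J.~Aragona, R.~Fernandez, S.~O.~Juriaans, A discontinuous Colombeau differential calculus, Monatsh.\ Math.\ 144 (2005), 13--29.
\bibitem{Col} J.-F.~Colombeau, \emph{Elementary Introduction to New Generalized Functions}, North-Holland, 1985.
\bibitem{DFV} B.~De Bondt, I.~Farah, A.~Vignati, Trivial isomorphisms between reduced products, arXiv preprint, 2023.
\bibitem{DV} B.~De Bondt, A.~Vignati, A metric lifting theorem, arXiv preprint, 2024.
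\bibitem{Far} I.~Farah, \emph{Analytic Quotients}, Mem.\ Amer.\ Math.\ Soc.\ 148 (2000), no.~702.
\bibitem{GKV} P.~Giordano, M.~Kunzinger, H.~Vernaeve, Strongly internal sets and generalized smooth functions, J.\ Math.\ Anal.\ Appl.\ 422 (2015), 56--71.
\bibitem{GKOS} M.~Grosser, M.~Kunzinger, M.~Oberguggenberger, R.~Steinbauer, \emph{Geometric Theory of Generalized Functions with Applications to General Relativity}, Kluwer, 2001.
\bibitem{Jech} T.~Jech, \emph{Set Theory}, 3rd ed., Springer, 2003.
\bibitem{KP} K.~Kaarli, A.~F.~Pixley, \emph{Polynomial Completeness in Algebraic Systems}, Chapman \& Hall/CRC, 2001.
\bibitem{Kec} A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.
\bibitem{OK} M.~Oberguggenberger, M.~Kunzinger, Characterization of Colombeau generalized functions by their pointvalues, Math.\ Nachr.\ 203 (1999), 147--157.
\bibitem{OPS} M.~Oberguggenberger, S.~Pilipovi\'c, D.~Scarpal\'ezos, Local properties of Colombeau generalized functions, Math.\ Nachr.\ 256 (2003), 88--99.
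\bibitem{Rud} W.~Rudin, Homogeneity problems in the theory of \v Cech compactifications, Duke Math.\ J.\ 23 (1956), 409--419.
\bibitem{She} S.~Shelah, \emph{Proper Forcing}, Lecture Notes in Math.\ 940, Springer, 1982.
\bibitem{SS} S.~Shelah, J.~Stepr\=ans, PFA implies all automorphisms are trivial, Proc.\ Amer.\ Math.\ Soc.\ 104 (1988), 1220--1225.
\bibitem{Tod} S.~Todorcevic, \emph{Partition Problems in Topology}, Contemp.\ Math.\ 84, Amer.\ Math.\ Soc., 1989.
\bibitem{Vel} B.~Veli\v ckovi\'c, OCA and automorphisms of $\mathcal P(\omega)/\mathrm{fin}$, Topology Appl.\ 49 (1993), 1--13.
\bibitem{V} H.~Vernaeve, Pointwise characterizations in generalized function algebras, Monatsh.\ Math.\ 158 (2009), 195--213. Statement numbers refer to the arXiv version.
\bibitem{V16} H.~Vernaeve, Microlocal analysis in generalized function algebras based on generalized points and generalized directions, arXiv:1510.00626.
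\end{thebibliography}
\end{document}
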